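\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\ft}{\tilde f}

\title{Cautious Probing: Tight Bicriteria Guarantees\\ for Adaptive Stochastic Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study adaptive probing of independent random variables when the goal is to minimize an expected loss. For maximization, one theory covers all monotone submodular objectives. For minimization, the published guarantees against the optimal adaptive policy treat a few objectives, each by its own argument.

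We give a general theorem for minimization. It applies to every weighted sum of integer-valued, non-increasing supermodular functions whose ranges total $Q$. Under a knapsack constraint, a polynomial-time policy comes within a factor $1+\eps$ of the adaptive optimum using $O(\log(Q/\eps))$ times the budget, whatever the weights and probabilities. The dependence on $Q$ is optimal unless $\mathrm{P}=\mathrm{NP}$. The theorem covers stochastic set cover with penalties, facility location, assignment and minimum-weight bases, and a version of it holds under matroid and $p$-system constraints.

The main tool is a risk-averse greedy rule whose failure probability is at most twice the optimal one, however small that is. This rule also gives one policy for stochastic submodular cover that is competitive at every point of the cost distribution. Finally, for minimum-weight bases with weights in $[1,m]$ under a knapsack constraint, we obtain a $(1+\eps)$-approximation with $O(\log\log m+\log(1/\eps))$ times the budget, independently of the rank.
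\end{abstract}

\section{Introduction}

Each element $e$ of a universe $\U$ of size $n$ has a random state $X_e$. The states are independent, and their finite distributions are given explicitly. Probing an element reveals its state. A \emph{policy} $\pi$ probes elements one at a time, choosing each in light of what it has seen, and the set $S^\pi$ that it probes must always be feasible. If $H^\pi$ denotes its final observations and $f$ is a non-increasing loss, we want to compete with
\[
\OPT=\min_{\pi\text{ feasible}}\E[f(H^\pi)].
\]
A utility company may survey some candidate links before building a spanning tree. A city may test some sites before assigning residents to them. A firm may collect quotes from some contractors before handing out its jobs. In each case the budget for information is fixed, and the loss is the cost of the best plan available afterwards.

The corresponding maximization problems are well understood for submodular objectives \cite{AN16,GK11,GNS17,BSZ19}. Minimization is harder because the expected loss can be dominated by very rare outcomes. The usual greedy policy maximizes expected progress, and it can lose an unbounded factor even when there is only one target to cover and the budget is greatly enlarged (Appendix~\ref{app:example}).

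Goel, Guha and Munagala \cite{GGM10} studied non-adaptive policies for minimizing the smallest probed value, and asked about adaptive ones. Wang, Gupta and Williams \cite{WGW22} gave bicriteria adaptive policies for this objective and three extensions. They reduce the problem to \emph{threshold problems}, which ask to minimize $\Pr(f(H^\pi)>t)$, and they solve these by exchange arguments special to each case. They observe that little is known about threshold problems in general. We solve the knapsack-constrained threshold problem for every supermodular loss, and use the solution to handle a broad class of objectives.

\subsection{Our results}\label{sec:results}

A \emph{history} $H$ is a set of pairs $(e,x)$ with distinct elements $e$, and $S(H)$ is its set of elements. A \emph{loss} is a non-negative function $h$ on histories that does not increase as the history grows. It is \emph{supermodular} if the marginal gain
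\[
\Delta_h(e,x\mid H)=h(H)-h(H\cup\{(e,x)\})
\]
also does not increase as $H$ grows. Losses are given by value oracles.

A \emph{knapsack} constraint requires $\sum_{e\in S^\pi}c_e\le B$, for given costs $c_e>0$. A \emph{$p$-system} is a downward-closed family of independent sets in which any two maximal independent subsets of the same set differ in size by a factor of at most the integer $p$. Matroids have $p=1$. A policy has \emph{augmentation} $\beta$ if it always spends at most $\beta B$, or always probes a union of at most $\beta$ independent sets. It is an \emph{$(\alpha,\beta)$-approximation} if in addition its expected loss is at most $\alpha\,\OPT$. Our policies never probe an element of cost above $B$, so this agrees with the definition in \cite{WGW22} up to a constant factor in $\beta$. Throughout, $0<\eps\le1/2$, and $\log\log$ is taken to be at least $1$.

\begin{definition}\label{def:cover}
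A supermodular loss $f$ is a \emph{covering objective of size $Q\ge2$} if we are given weights $w_v>0$ and integer-valued supermodular losses $h_1,\dots,h_N$ such that
\[
\sum_v h_v(\emptyset)\le Q
\qquad\text{and}\qquad
f\le \ft\le Q f,\quad\text{where }\ \ft=\sum_v w_vh_v .
\]
\end{definition}

The basic case is $f=\ft$. For example, in stochastic set cover with penalties, each probe reveals a random subset of $Q$ targets, and an uncovered target $v$ costs $w_v$. The following three objectives have costs in $\{0,\dots,m\}$, and we check in \S\ref{sec:examples} that they have size $O(k\log m)$.
\begin{itemize}
\item \textsc{MinBasis}: the least weight of a basis in a matroid of rank $k$, where a probed element weighs $X_e$ and an unprobed one weighs $m$. Uniform matroids give \textsc{Min}-$k$, the sum of the $k$ smallest weights.
\item \textsc{Facility}: a probed site reveals its cost of serving each of $k$ clients. Each client uses its cheapest probed site, or pays $m$.
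\item \textsc{Assignment}: the same, except that each site can serve only one client.
\end{itemize}
Our main result handles all covering objectives under a knapsack constraint.

\begin{theorem}\label{thm:main}
For every covering objective of size $Q$ under a knapsack constraint, there is a polynomial-time $(1+\eps,\,O(\log(Q/\eps)))$-approximation. Unless $\mathrm P=\mathrm{NP}$, for every fixed $\zeta>0$ there is no polynomial-time $(\alpha,(1-\zeta)\ln Q)$-approximation with $\alpha$ finite.
\end{theorem}

The augmentation does not depend on the weights, the probabilities, the costs or $n$. The threshold algorithm behind this theorem also applies to \emph{stochastic submodular cover}. There, $h$ is an integer-valued supermodular loss that vanishes once all elements are probed, and $\cost(\pi)$ is the amount $\pi$ spends to reach $h=0$.

\begin{theorem}\label{thm:tail}
For stochastic submodular cover with $h(\emptyset)=Q\ge2$, there are a polynomial-time policy $\pi^\circ$ and a number $\beta=O(\log Q)$ such that, for every policy $\pi$ and every $B\ge0$,
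\[
\Pr\big(\cost(\pi^\circ)>\beta B\big)\le 2\Pr\big(\cost(\pi)>B\big).
\]
\end{theorem}

Integrating, $\pi^\circ$ is an $O(\log Q)$-approximation for the $L_q$ norm of the cost, simultaneously for all $1\le q\le\infty$. The previous bound was $O(q\log Q)$ \cite{ACN}.

Next we replace the knapsack by a $p$-system. Here we allow an additive error, whose size enters the augmentation only through a double logarithm. Any positive lower bound on $\OPT$ can serve as $\eta$, which makes the guarantee multiplicative.

\begin{theorem}\label{thm:psys}
For every covering objective of size $Q$ under a $p$-system constraint and every $\eta>0$, a polynomial-time policy has expected loss at most $\OPT+\eps(\OPT+\eta)$ and augmentation
$O\big(p\,[\log(Q/\eps)+\log\log(f(\emptyset)/\eta)]\big)$.
\end{theorem}

Set cover forces the $\log Q$ term in general, but matroids avoid it. So does any problem with a good \emph{frugal} algorithm in the sense of Singla \cite{Sin18}, even if its objective is not supermodular. An example is vertex cover with random vertex weights. The definitions are in \S\ref{sec:basis}.

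\begin{theorem}\label{thm:basis}
Suppose that $f$ is the optimal value of a selection problem with random weights that has a frugal $\alpha$-approximation. Under a knapsack constraint, for every $\eta>0$, a polynomial-time policy has expected loss $O(\alpha)(\OPT+\eta)$ and augmentation $O(\alpha\log\log(f(\emptyset)/\eta))$. For \textsc{MinBasis} with weights in $[1,m]$, there is a $(1+\eps,\,O(\log\log m+\log(1/\eps)))$-approximation.
\end{theorem}

Table~\ref{tab} compares the bounds. For $k=1$ our augmentation is $O(\log\log m)$, as in \cite{WGW22}. We do not claim that this term is necessary, and we have not optimized constants.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Objective & Constraint & \cite{WGW22}, with $\alpha=8$ & Here, with $\alpha=1+\eps$\\
\midrule
\textsc{Min}-$k$ & knapsack & $\log^2k\cdot\log\log m$ & $\log\log m$ $^{(*)}$\\
\textsc{MinBasis} & cardinality & $\log k\cdot\log\log m$ & $\log\log m$ $^{(*)}$\\
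\textsc{MinBasis} & knapsack & none & $\log\log m$ $^{(*)}$\\
\textsc{Min}-$k$ & matroid & $\log k\cdot\log\log m$ & $\log k+\log\log m$\\
\textsc{Facility}, \textsc{Assignment} & knapsack & none & $\log k+\log\log m$\\
Covering, size $Q$ & knapsack & none & $\log Q$ (tight)\\
\bottomrule
\end{tabular}
\caption{Order of the augmentation for fixed $\eps$. The starred bounds assume weights in $\{1,\dots,m\}$. If weight $0$ is allowed, Theorem~\ref{thm:main} gives $\log k+\log\log m$ for these rows.}\label{tab}
\end{table}

\subsection{Techniques}

\subsubsection{The threshold problem}
We score an element with random gain $Y$ by $-\ln\E[\ee^{-\lambda Y}]$, where $\lambda$ measures aversion to risk. A single value of $\lambda$ can turn an optimal failure probability $\delta$ into about $\delta^{c}$ for a constant $c<1$, which is far too large when $\delta$ is tiny. We therefore use, at each step, the largest $\lambda$ at which some element is still worth its cost.

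Suppose this value falls to $\lambda$. Given our observations, the optimal policy then fails with probability at least about $\ee^{-\lambda/32}$. Conversely, given \emph{its} observations, most of our budget goes to elements that it never touched, and these let us down with probability at most $\ee^{-\lambda}$. Combining the two conditionings gives failure probability $O(\delta)$.

\subsubsection{The \textsc{Covering-Knapsack} problem}
A binary search over thresholds, as in \cite{WGW22}, multiplies the length of the search by the cost of solving one threshold problem. We instead spend only $O(B)$ per step, trying to halve the heavier half of what remains uncovered. If this works, we have made progress. If it fails, we abandon the lighter half and charge it to the optimum. Either way the uncovered count shrinks by a constant factor.

\subsubsection{The \textsc{Covering-$p$-System} and \textsc{MinBasis-Knapsack} problems}
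For these problems we only obtain threshold guarantees of the weak form $\delta^c$. They suffice if we measure weights on a logarithmic scale, relative to an amount of loss that we are prepared to accept. Every failure raises this amount, and failures are rare enough to keep its expectation under control. For \textsc{MinBasis}, the weak guarantee comes from a risk-averse form of Weitzman's index, analyzed by a change of measure.

\subsection{Related Work}

The closest work is \cite{WGW22}. The threshold viewpoint and the idea of an adaptive search over thresholds come from there. Al-Thani and Nagarajan \cite{AN25} study the complementary task of finding a near-minimum value at the least expected cost.

For the expected cost of stochastic submodular cover, the ratio $O(\log Q)$ is due to Im, Nagarajan and van der Zwaan \cite{INZ16}, and the ratio $1+\ln Q$ to Hellerstein, Kletenik and Parthasarathy \cite{HKP21}. Al-Thani, Cui and Nagarajan \cite{ACN} show that the greedy policy is within $(q+1)^{q+1}(1+\ln Q)^q$ of optimal for the $q$-th moment. Their result also allows the correlations of the adaptive submodular model, while ours needs independence. The greedy policy does not satisfy Theorem~\ref{thm:tail}, by Appendix~\ref{app:example}.

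We borrow several tools. The level of an element in \S\ref{sec:threshold} is a discretized reciprocal of the Aumann--Serrano index of riskiness \cite{AS08}. The greedy passes of \S\ref{sec:framework} are standard \cite{FNW78,GK11,AN16}. The surrogate weights and the simulation of frugal algorithms in \S\ref{sec:basis} come from work on Pandora's box \cite{Wei79,KWW16,Sin18}, where probing costs are added to the objective and there is no hard budget. Index rules for bandits with exponential utility appear in \cite{DPR07}.

\section{General Framework with Exponential Scores}\label{sec:framework}

This section collects four short lemmas. The comparison policy $\pi$ may be taken to be deterministic. It always runs from scratch, on the same states as our policy. We repeatedly use the following consequence of independence: given the histories reached by one or more policies, the remaining states are independent and have their original distributions. Given such histories, any other policy acts as a policy on the remaining elements. Numerical precision is discussed in Appendix~\ref{app:precision}.

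\begin{lemma}[\textbf{Exponential martingale}]\label{lem:mart}
Suppose that at each step $i$ a policy chooses a new element $e_i$ and a function $u_i\ge0$ before seeing $X_{e_i}$. Let $\phi_i=-\ln\E[\ee^{-u_i(X_{e_i})}]$, with the expectation over $X_{e_i}$ only. Let $\Phi=\sum_i\phi_i$ and $G=\sum_iu_i(X_{e_i})$. Then:
\begin{enumerate}
\item[(a)] $\Pr(\Phi\ge a,\ G\le b)\le \ee^{b-a}$.
\item[(b)] If $\Phi\le a$ always, then $\Pr(G<b)\ge \ee^{-a}-\ee^{-b}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each factor $\exp(\phi_i-u_i(X_{e_i}))$ has conditional mean $1$, so $\E[\ee^{\Phi-G}]=1$. Markov's inequality gives (a). For (b), we have $\ee^{-a}\le\E[\ee^{-G}]\le\Pr(G<b)+\ee^{-b}$.
\end{proof}

For a supermodular loss $h$, an unprobed element $e$, and $D,\lambda>0$, define the \emph{exponential score}
\[
\phi_\lambda(e\mid H,D)=-\ln\E\Big[\exp\Big(-\frac{\lambda\,\Delta_h(e,X_e\mid H)}{D}\Big)\Big].
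\]
It is non-negative and non-increasing in $H$. It is concave in $\lambda$ and vanishes at $\lambda=0$, so $\phi_\lambda/\lambda$ is non-increasing in $\lambda$. Small scores certify that every feasible policy has a fair chance of doing badly.

\begin{lemma}[\textbf{Certificate}]\label{lem:cert}
If $\sum_{e\in S\setminus S(H)}\phi_\lambda(e\mid H,D)\le a$ for every feasible $S$, then every feasible $\pi$ satisfies
\[
\Pr\big(h(H^\pi)>h(H)-D/2\ \big|\ H\big)\ge \ee^{-a}-\ee^{-\lambda/2}.
\]
\end{lemma}
\begin{proof}
Condition on $H$, and apply Lemma~\ref{lem:mart}(b) to the probes of $\pi$ outside $S(H)$, with $u_i=\lambda\Delta_h(e_i,\cdot\mid H)/D$ and $b=\lambda/2$. Supermodularity gives
$h(H^\pi)\ge h(H\cup H^\pi)\ge h(H)-DG/\lambda$.
\end{proof}

Let $s(e\mid H)\ge0$ be any score that is non-increasing in $H$. Under a $p$-system, a \emph{pass} starts with $A=\emptyset$. As long as possible, it probes the unprobed element of highest current score that keeps $A$ independent, and adds it to $A$. Under a knapsack, a pass ignores elements of cost above $B$, and repeatedly probes the unprobed element that maximizes $s(e\mid H)/c_e$. It stops when it has spent at least $B$ or nothing is left, so it spends at most $2B$. We set $p=1$ for knapsacks.

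\begin{lemma}[\textbf{Greedy pass}]\label{lem:pass}
Suppose that a pass ends at $H'$, and that its elements had scores $s_1,\dots,s_r$ when probed. Then $\sum_{e\in S\setminus S(H')}s(e\mid H')\le p\sum_is_i$ for every feasible $S$.
\end{lemma}
\begin{proof}
Let $O=S\setminus S(H')$, and assume $O\ne\emptyset$. Under a knapsack, the pass spent at least $B\ge\sum_{e\in O}c_e$. Each of its probes had a ratio of score to cost at least the final ratio of every element of $O$. The claim follows.

Under a $p$-system, let $A_i$ be the first $i$ elements of the pass, and let $O_i$ be the set of $e\in O$ for which $A_i\cup\{e\}$ is dependent. Then $A_i$ is a maximal independent subset of $A_i\cup O_i$, and $O_i$ is independent, so $|O_i|\le pi$. Also $O_r=O$. List $O$ in order of entry into the sets $O_i$. The $t$-th element was still a candidate at step $\lceil t/p\rceil\le r$, so its final score is at most $s_{\lceil t/p\rceil}$. Now sum over $t$.
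\end{proof}

\begin{lemma}[\textbf{Clean-up}]\label{lem:clean}
Let $f$ be a supermodular loss, and let $K\ge1$ and $\eta\ge0$. If a policy has expected loss at most $K(\OPT+\eta)$, then $O(p\log(K/\eps))$ further passes bring this down to $\OPT+\eps(\OPT+\eta)$.
\end{lemma}
\begin{proof}
Use the score $s(e\mid H)=\E[\Delta_f(e,X_e\mid H)]$. If a pass goes from $H$ to $H'$, then $\E[\sum_is_i]=\E f(H)-\E f(H')$. Let $\pi$ be optimal. By supermodularity, independence and Lemma~\ref{lem:pass},
\[
\E[f(H')-f(H^\pi)\mid H']\le\E\Big[\sum_{e\in S^\pi\setminus S(H')}s(e\mid H')\ \Big|\ H'\Big]\le p\sum_is_i .
\]
Taking expectations and rearranging gives $\E f(H')-\OPT\le\frac{p}{p+1}(\E f(H)-\OPT)$. Now iterate.
\end{proof}

\section{The Threshold Problem under a Knapsack Constraint}\label{sec:threshold}

The main step towards Theorems~\ref{thm:main} and~\ref{thm:tail} is the following lemma.

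\begin{lemma}[\textbf{Threshold lemma}]\label{lem:threshold}
Let $h$ be a supermodular loss, $H_0$ a history, and $0<2z<h(H_0)$. Starting from $H_0$, the policy \textsc{Cautious}$(h,z)$ spends $O(\log(h(H_0)/z))\cdot B$. Its final history $H'$ satisfies
\[
\Pr\big(h(H')>2z\mid H_0\big)\le2\Pr\big(h(H^\pi)>z\mid H_0\big)
\]
for every policy $\pi$ with budget $B$.
\end{lemma}

To define the policy, scale the costs so that $B=1$, and ignore elements of cost above $1$. Let $\mu$ be the smallest positive probability of a joint outcome of all the states. Let $L\ge8$ be the least power of two with $\ee^{-L}<\mu$. It is polynomial in the input size. The \emph{scales} are $8,16,\dots,L$.

At a history $H$, write $\phi_\lambda(e)$ for $\phi_\lambda(e\mid H,h(H))$. Fix a deterministic test that accepts $(e,\lambda)$ whenever $\phi_\lambda(e)\ge\lambda c_e/64$, and rejects it whenever $\phi_\lambda(e)<\lambda c_e/128$. The \emph{level} of $e$ is the largest scale at which it is accepted, or $0$ if there is none. The level of $H$ is the largest level of an unprobed element, or $0$ if none remains. Since $\phi_\lambda/\lambda$ is non-increasing, every scale $\lambda$ satisfies:
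\begin{enumerate}
\item[(P1)] If $e$ has level at least $\lambda$, then $\phi_\lambda(e)\ge\lambda c_e/128$.
\item[(P2)] If $H$ has level below $\lambda$, then $\phi_\lambda(e)\le\lambda c_e/64$ for every unprobed $e$.
\end{enumerate}

\begin{algorithm}[ht]
\caption{\textsc{Cautious}$(h,z)$, started at $H_0$}
\begin{algorithmic}[1]
\State $H\gets H_0$;\quad $\gamma\gets1+\ln(h(H_0)/2z)$;\quad $W\gets256(\gamma+1)+2$
\While{$h(H)>2z$, the level of $H$ is positive, and this call has spent less than $W$}
\State probe an element of highest level, and add the observation to $H$
\EndWhile
\State \Return $H$
\end{algorithmic}
\end{algorithm}

\subsection{Proof of Lemma~\ref{lem:threshold} (Threshold lemma)}

The policy spends at most $W+1$, as required. All probabilities below are conditional on $H_0$. Let $\mathcal E$ be the event $h(H^\pi)>z$, and let $\delta=\Pr(\mathcal E)$.

\paragraph{Two basic bounds.}
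Let $Y_i\in[0,1]$ be the fraction of the current value of $h$ that the $i$-th probe removes. Then $Y_i\le-\ln(1-Y_i)$, and $h$ exceeds $2z$ before the last probe. Telescoping over all probes except the last shows that
\begin{equation}\label{eq:gain}
\sum_iY_i\le\gamma\quad\text{always}.
\end{equation}
Next, suppose that the policy reaches a history $H$ with $h(H)>2z$ whose level is below the scale $\lambda$. By (P2), Lemma~\ref{lem:cert} applies with $D=h(H)$ and $a=\lambda/64$. Since $h(H)/2>z$, it gives
\begin{equation}\label{eq:cert}
\Pr(\mathcal E\mid H)\ge\ee^{-\lambda/64}-\ee^{-\lambda/2}.
\end{equation}

If $h(H')>2z$, then either $H'$ has level $0$, or the policy has spent at least $W$. We bound these two kinds of failure separately.

\paragraph{Failure at level $0$.}
For such an $H'$, inequality \eqref{eq:cert} with $\lambda=8$ gives $\Pr(\mathcal E\mid H')\ge5/6$. So this kind of failure has probability at most $1.2\,\delta$.

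\paragraph{Failure by exhausting the budget.}
Let $F_\lambda$ be the event that the policy spends at least $W$ and that the lowest level of any of its probes is $\lambda$. We apply Lemma~\ref{lem:mart}(a) three times, each time with $u_i=\lambda Y_i$. By \eqref{eq:gain}, we always have $G\le\lambda\gamma$.

First let $\lambda=L$. On $F_L$, property (P1) gives $\Phi\ge LW/128\ge L(\gamma+1)$. Hence $\Pr(F_L)\le\ee^{-L}<\mu$. The policy is deterministic, so this forces $\Pr(F_L)=0$.

Now let $\lambda<L$. Let $R$ be the event that the policy makes some probe of level at most $\lambda$. On $R$, let $H^\circ$ be the history just before the first such probe. It has $h(H^\circ)>2z$ and level below $2\lambda$. By \eqref{eq:cert} at scale $2\lambda$,
\[
\Pr(\mathcal E\mid H^\circ)\ge\ee^{-\lambda/32}-\ee^{-\lambda}\ge\tfrac12\ee^{-\lambda/32}.
\]
Therefore every event $A\subseteq R$ that is determined by $H^\circ$ satisfies
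\begin{equation}\label{eq:transfer}
\Pr(A)\le2\ee^{\lambda/32}\Pr(A\cap\mathcal E).
\end{equation}
We have $F_\lambda\subseteq A_1\cup A_2$, where:
\begin{itemize}
\item $A_1$ is the event that $R$ occurs and the probes before $H^\circ$ cost at least $W/2$;
\item $A_2$ is the event that $R$ occurs and the probes from $H^\circ$ onwards cost at least $W/2$ and all have level at least $\lambda$.
\end{itemize}

To bound $A_1$, condition on $H^\pi$, which determines $\mathcal E$. The states outside $S^\pi\cup S(H_0)$ keep their original distributions. So Lemma~\ref{lem:mart}(a) applies to our probes outside $S^\pi$, and their scores are unchanged. The set $S^\pi$ costs at most $1$. On $A_1$, our probes outside $S^\pi$ that precede $H^\circ$ therefore cost at least $W/2-1$, and they all have level above $\lambda$. By (P1),
\[
\Phi\ge\lambda(W/2-1)/128=\lambda(\gamma+1).
\]
Thus $\Pr(A_1\mid H^\pi)\le\ee^{-\lambda}$, and so $\Pr(A_1\cap\mathcal E)\le\ee^{-\lambda}\delta$. By \eqref{eq:transfer}, $\Pr(A_1)\le2\ee^{-31\lambda/32}\delta$.

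To bound $A_2$, condition on $H^\circ$ and consider the probes that follow. On $A_2$ they have $\Phi\ge\lambda W/256\ge\lambda(\gamma+1)$, so $\Pr(A_2)\le\ee^{-\lambda}\Pr(R)$. Applying \eqref{eq:transfer} with $A=R$ gives $\Pr(A_2)\le2\ee^{-31\lambda/32}\delta$.

Adding up, the failure probability is at most
\[
1.2\,\delta+4\delta\sum_{\lambda=8,16,\dots}\ee^{-31\lambda/32}\le2\delta. \eqno\qed
\]

\subsection{Proof of Theorem~\ref{thm:tail}}

Let $B_j=2^j\min_ec_e$. For $j=0,1,\dots$, while $h>0$, the policy $\pi^\circ$ runs \textsc{Cautious}$(h,1/3)$ with budget parameter $B_j$, starting from its current history. Since $h$ is integer-valued, each of the conditions $h>1/3$ and $h>2/3$ is equivalent to $h>0$. Stage $j$ costs at most $\beta_0B_j$, where $\beta_0=O(\log Q)$. Once $B_j\ge\sum_ec_e$, comparison with the policy that probes everything shows that the stage surely succeeds. So there are polynomially many stages.

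If $B<B_0$, the right-hand side in the theorem equals $2$. Otherwise choose $j$ with $B\le B_j<2B$, and stop $\pi$ just before its cost would exceed $B$. The stopped policy leaves $h>0$ exactly when $\cost(\pi)>B$. Apply Lemma~\ref{lem:threshold} to stage $j$, and average over the history at its start. The probability that $h>0$ after stage $j$ is then at most $2\Pr(\cost(\pi)>B)$. Stages $0,\dots,j$ cost at most $4\beta_0B$ in total, so we may take $\beta=4\beta_0$. \qed

\section{The \textsc{Covering-Knapsack} Problem}\label{sec:knapsack}

In this section we prove Theorem~\ref{thm:main}. Order the terms of $\ft$ so that $w_1\ge\dots\ge w_N$. Each prefix sum $g_j=\sum_{v\le j}h_v$ is an integer-valued supermodular loss, and we set $g_0=0$. Algorithm~\ref{alg:split} maintains the prefix $1,\dots,r$ of terms that it has not abandoned.

\begin{algorithm}[ht]
\caption{\textsc{MedianSplit}}\label{alg:split}
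\begin{algorithmic}[1]
\State $H\gets\emptyset$;\quad $r\gets N$
\While{$g_r(H)>0$}
\State $D\gets g_r(H)$;\quad $j\gets$ the least index with $g_j(H)\ge D/2$
\State $H'\gets$ the result of \textsc{Cautious}$(g_j,\,g_j(H)/4)$ started at $H$
\If{$g_j(H')>g_j(H)/2$} $r\gets j-1$ \Comment{the round fails}
\EndIf
\State $H\gets H'$
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:split}
\textsc{MedianSplit} runs for at most $R=1+\lfloor\log_{4/3}Q\rfloor$ rounds, each of cost $O(B)$. Its final history $H$ satisfies $\E\ft(H)\le16R\,\E\ft(H^\pi)$ for every feasible $\pi$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:split} (Analysis of \textsc{MedianSplit})}

Each round costs $O(B)$ by Lemma~\ref{lem:threshold}. A successful round lowers $g_j$, and hence $g_r$, by at least $D/4$. After a failed round, the new value of $D$ is at most $g_{j-1}(H)<D/2$. Since $D$ is an integer that starts at most $Q$, there are at most $R$ rounds.

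At the end, only abandoned terms contribute to $\ft$. A failed round abandons the terms $j,\dots,r$, and these contribute at most $w_jD$. Since $\ft\ge w_jg_j$, Lemma~\ref{lem:threshold} and Markov's inequality give
\[
\Pr(\text{the round fails}\mid H)\le2\Pr\Big(g_j(H^\pi)>\frac D8\ \Big|\ H\Big)\le\frac{16\,\E[\ft(H^\pi)\mid H]}{w_jD}.
\]
So the terms abandoned in any one round contribute at most $16\,\E\ft(H^\pi)$ in expectation. Summing over the rounds proves the lemma. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:split} and $f\le\ft\le Qf$, \textsc{MedianSplit} has expected loss at most $16RQ\cdot\OPT$ and augmentation $O(\log Q)$. Lemma~\ref{lem:clean} with $\eta=0$ lowers the loss to $(1+\eps)\OPT$ using $O(\log(Q/\eps))$ further passes.

For the lower bound, take a set cover instance with $Q$ targets. Give the sets unit costs and deterministic states, and let $f$ count the uncovered targets. When $B$ is the size of a smallest cover, $\OPT=0$. An $(\alpha,\beta)$-approximation must then return a cover of size at most $\beta B$, and we can try every value of $B$. Approximating set cover within $(1-\zeta)\ln Q$ is NP-hard \cite{DS14}. \qed

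\subsection{The three examples}\label{sec:examples}

Let $m\ge2$. For an integer $0\le t<m$, define $h_t(H)$ to be $k$ minus the following quantity:
\begin{itemize}
\item for \textsc{MinBasis}, the rank of the probed elements of weight at most $t$;
\item for \textsc{Facility}, the number of clients that some probed site serves at cost at most $t$;
\item for \textsc{Assignment}, the size of a largest matching of clients to probed sites that uses only pairs of cost at most $t$.
\end{itemize}
These quantities are matroid ranks or coverage functions, so each $h_t$ is an integer-valued supermodular loss. In the first two cases $f=\sum_th_t$, so $f$ is supermodular. In the third case, $km-f$ is the value of a maximum-weight matching, which is submodular in the set of available sites \cite{Sha62}.

In every case $\sum_th_t\le f\le k\sum_th_t$. The first inequality holds because any solution has at least $h_t$ parts of cost above $t$. For the second, let $t^*$ be the least $t$ with $h_t=0$, taking $h_m=0$. Then $f\le kt^*$ and $t^*\le\sum_th_t$.

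Finally, $h_t$ is non-increasing in $t$. Grouping thresholds by powers of two, as in \cite{WGW22}, shows that $h_0+\sum_{2^j<m}2^jh_{2^j}$ lies between $\sum_th_t$ and $2\sum_th_t$. Taking $\ft$ to be $k$ times this sum gives $f\le\ft\le2kf$. So each objective has size $Q=2k(1+\lceil\log_2m\rceil)$.

\section{The \textsc{Covering-$p$-System} Problem}\label{sec:psys}

We now prove Theorem~\ref{thm:psys}. The proof of Lemma~\ref{lem:threshold} used costs to limit the overlap between our probes and those of $\pi$. For $p$-systems we use a weaker guarantee at a fixed $\lambda$.

\begin{lemma}[\textbf{Weak threshold lemma}]\label{lem:weak}
Let $h$ be a supermodular loss, let $D=h(H_0)>0$, and let $\lambda>0$. Starting from $H_0$, run $4p$ passes with the score $\phi_\lambda(e\mid H,D)$, ending at $H'$. Then every feasible $\pi$ satisfies
\[
\Pr\big(h(H')>D/2\mid H_0\big)\le4\ee^{-\lambda/2}+2\ee^{\lambda/4}\Pr\big(h(H^\pi)>0\mid H_0\big).
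\]
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:weak} (Weak threshold lemma)}

We may assume $\lambda\ge4\ln2$, since otherwise the bound exceeds $1$. Condition on $H_0$. Let $\rho$ be the maximum of $\sum_{e\in S\setminus S(H')}\phi_\lambda(e\mid H',D)$ over independent sets $S$. Scores only decrease, so by Lemma~\ref{lem:pass} each pass collects a total score of at least $\rho/p$. Apply Lemma~\ref{lem:mart} with $u_i$ equal to $\lambda/D$ times the gain of the $i$-th probe. Then $\Phi\ge4\rho$ and $G=\lambda(D-h(H'))/D$.

If $h(H')>D/2$ and $\rho\ge\lambda/4$, then $\Phi\ge\lambda$ and $G\le\lambda/2$. This has probability at most $\ee^{-\lambda/2}$. If $h(H')>D/2$ and $\rho<\lambda/4$, then Lemma~\ref{lem:cert} gives
\[
\Pr(h(H^\pi)>0\mid H')\ge\ee^{-\lambda/4}-\ee^{-\lambda/2}\ge\tfrac12\ee^{-\lambda/4}.
\]
So this second case has probability at most $2\ee^{\lambda/4}\Pr(h(H^\pi)>0)$. \qed

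\subsection{Proof of Theorem~\ref{thm:psys}}

Discard the terms with $h_v(\emptyset)=0$. For a real number $\theta$, define the potential
\[
\Psi_\theta(H)=\sum_v(\ln w_v-\theta)^+\,h_v(H).
\]
It is a supermodular loss in $H$, and it is continuous, convex and non-increasing in $\theta$. We regard $\ee^\theta$ as a weight below which we accept the loss.

\paragraph{The policy.}
Start with $H=\emptyset$ and $\theta=\ln\eta$. While $\Psi_\theta(H)>1$, perform the following round.
\begin{enumerate}
\item Find $\lambda>0$ with $\Psi_{\theta+\lambda}(H)=\Psi_\theta(H)/2$.
\item Run Lemma~\ref{lem:weak} from $H$, with $h=\Psi_{\theta+\lambda}$ and this $\lambda$, reaching $H'$.
\item If $h(H')>h(H)/2$, the round fails, and we add $\lambda/2$ to $\theta$. In either case, set $H\gets H'$.
\end{enumerate}

\paragraph{The number of rounds.}
The difference $\Psi_\theta-\Psi_{\theta+\lambda}$ is a non-negative combination of the $h_v$, so it is non-increasing in $H$. A successful round therefore gives $\Psi_\theta(H')\le\frac34\Psi_\theta(H)$. After a failed round, convexity gives
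\[
\Psi_{\theta+\lambda/2}(H')\le\tfrac12\big(\Psi_\theta(H)+\Psi_{\theta+\lambda}(H)\big)=\tfrac34\Psi_\theta(H).
\]
Every weight is at most $Qf(\emptyset)$, so the initial potential is at most $Q\,(\ln(Qf(\emptyset)/\eta))^+$. The number of rounds is thus bounded by some $R=O(\log Q+\log\log(f(\emptyset)/\eta))$.

\paragraph{The loss.}
Let $\pi$ be optimal, and let $V(H)=\E[\ft(H^\pi)\mid H]$. Then $\E V(H)\le Q\cdot\OPT$ at the start of every round. If $\Psi_{\theta+\lambda}(H^\pi)>0$, then $h_v(H^\pi)\ge1$ for some $v$ with $w_v>\ee^{\theta+\lambda}$, and so $\ft(H^\pi)>\ee^{\theta+\lambda}$. By Lemma~\ref{lem:weak} and Markov's inequality, the value $\theta'$ after the round satisfies
\[
\E[\ee^{\theta'}\mid H]\le\ee^\theta+\ee^{\theta+\lambda/2}\Big(4\ee^{-\lambda/2}+2\ee^{\lambda/4}\frac{V(H)}{\ee^{\theta+\lambda}}\Big)\le5\ee^\theta+2V(H).
\]
By induction, the final value satisfies $\E[\ee^\theta]\le5^R(\eta+Q\cdot\OPT)$. At termination, every $v$ with $h_v(H)\ge1$ has $\ln w_v\le\theta+1$. Hence $f(H)\le Q\ee^{\theta+1}$, and
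\[
\E f(H)\le3Q^2\,5^R(\OPT+\eta).
\]
The rounds use $4pR$ passes. Lemma~\ref{lem:clean} completes the proof with $O(p(R+\log(Q/\eps)))$ more. \qed

\paragraph{Removing $\eta$ for \textsc{Min}-$k$.}
Under a matroid constraint, the greedy basis for the probabilities $\Pr(X_e=0)$ maximizes the chance of seeing at least $k$ zeros among all adaptive policies \cite[Lemma~5.1 of the arXiv version]{WGW22}. Probe this basis first. Since $f$ is integer-valued, it remains positive with probability at most $\OPT$. In that event, run the policy above from the current history with $\eta=1$. The proof applies conditionally on this history, so the expected loss is at most $(1+2\eps)\OPT$. This gives the fourth row of Table~\ref{tab}.

\section{The \textsc{MinBasis-Knapsack} Problem}\label{sec:basis}

In this section the states are weights in $[0,m]$. Let $y_e(H)=X_e$ if $e$ has been probed, and $y_e(H)=m$ otherwise. A \emph{selection problem} is given by a fixed cost $d(T)\in[0,\infty]$ for each $T\subseteq\U$, finite for at least one $T$. We set
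\[
\mathrm{opt}(y)=\min_{T\subseteq\U}\Big(d(T)+\sum_{e\in T}y_e\Big),\qquad f(H)=\mathrm{opt}(y(H)).
\]
For \textsc{MinBasis}, $d$ is $0$ on bases and $\infty$ elsewhere.

\begin{definition}[after \cite{Sin18}]
A \emph{frugal algorithm} builds $T$ one element at a time. At each step, every $e\notin T$ has a priority in $\mathbb R\cup\{\infty\}$. This priority depends only on $e$, on $y_e$, and on the elements chosen so far and their weights, and it is non-decreasing in $y_e$. The algorithm adds an element of least priority, breaking ties by a fixed order, and stops when no finite priority remains. It is an $\alpha$-approximation if it runs in polynomial time and always achieves $d(T)+\sum_{e\in T}y_e\le\alpha\,\mathrm{opt}(y)$.
\end{definition}

The matroid greedy algorithm is frugal with $\alpha=1$. So is the primal-dual algorithm for vertex cover, with $\alpha=2$. Further examples appear in \cite{Sin18}. Theorem~\ref{thm:basis} follows from a weak threshold guarantee whose cost does not depend on the size of the solution.

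\begin{lemma}[\textbf{Frugal threshold lemma}]\label{lem:frugal}
Suppose that a frugal $\alpha$-approximation exists. For every history $H_0$ and all $\tau,\lambda>0$, there is a policy that starts from $H_0$, spends at most $(3\alpha+2)B$, and ends at a history $H'$ with
\[
\Pr\big(f(H')>3\alpha\tau\mid H_0\big)\le2\ee^{-\lambda}+\ee^{\lambda}\Pr\big(f(H^\pi)>\tau\mid H_0\big)
\]
for every policy $\pi$ with budget $B$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:frugal} (Frugal threshold lemma)}

Scale the costs so that $B=1$, condition on $H_0$, and let $\delta=\Pr(f(H^\pi)>\tau)$. Call $e$ \emph{open} if $e\notin S(H_0)$ and $c_e\le1$. For an open $e$, define the index $\sigma_e$ by
\begin{equation}\label{eq:index}
\E\big[\exp(-\lambda Z_e/\tau)\big]=\ee^{-\lambda c_e},\qquad\text{where }Z_e=(\sigma_e-X_e)^+.
\end{equation}
It exists because the left-hand side falls continuously from $1$ to $0$ as $\sigma_e$ grows. Define \emph{surrogate weights} by $\kappa_e=\min\{m,\max\{\sigma_e,X_e\}\}$ for open $e$, and $\kappa_e=y_e(H_0)$ for all other $e$. Let $K=\mathrm{opt}(\kappa)$.

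\paragraph{The surrogate optimum is rarely large.}
Let $O$ be the set of open elements that $\pi$ probes, and let $Z(O)=\sum_{e\in O}Z_e$. We have $\kappa_e\le y_e(H^\pi)+Z_e$ for $e\in O$, and $\kappa_e\le y_e(H^\pi)$ for all other $e$. Hence
\begin{equation}\label{eq:K}
K\le f(H^\pi)+Z(O).
\end{equation}
Define a second product measure by setting, for each open $e$,
\[
\widehat\Pr(X_e=x)=\Pr(X_e=x)\exp\big(\lambda c_e-\lambda(\sigma_e-x)^+/\tau\big).
\]
These are probability distributions by \eqref{eq:index}. The likelihood ratio is non-decreasing in $x$, so each $X_e$ is stochastically larger under $\widehat\Pr$. Since $K$ is non-decreasing in each $X_e$, we get $\Pr(K>3\tau)\le\widehat\Pr(K>3\tau)$.

At any leaf of the decision tree of $\pi$, the likelihood ratio is
\[
\exp\Big(\lambda\sum_{e\in O}c_e-\lambda Z(O)/\tau\Big)\le\exp\big(\lambda-\lambda Z(O)/\tau\big).
\]
Summing over leaves gives $\widehat\Pr(f(H^\pi)>\tau)\le\ee^\lambda\delta$ and $\widehat\Pr(Z(O)>2\tau)\le\ee^{-\lambda}$. With \eqref{eq:K}, this shows
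\begin{equation}\label{eq:Ktail}
\Pr(K>3\tau)\le\ee^\lambda\delta+\ee^{-\lambda}.
\end{equation}

\paragraph{The policy.}
We simulate the frugal algorithm on $\kappa$, probing only when necessary. The weight $\kappa_e$ is known unless $e$ is open, still unprobed, and has $\sigma_e<m$. In that case we use the tentative weight $\sigma_e\le\kappa_e$. At each step, find the element of least priority under the current weights, and stop if no priority is finite. If its weight is known, add it to $T$. Otherwise probe it and repeat the step.

Tentative priorities are at most the true ones. So the simulation returns exactly the set $T$ that the frugal algorithm returns on $\kappa$. Every $e\in T$ has $y_e(H')\le\kappa_e$, and therefore $f(H')\le\alpha K$.

If a probed element has $Z_e>0$, then $\kappa_e=\sigma_e$. Its priority does not change, so it joins $T$ at once, and $Z_e\le\kappa_e$. The sum of $Z_e$ over our probes is thus at most $\sum_{e\in T}\kappa_e\le\alpha K$.

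Apply Lemma~\ref{lem:mart}(a) with $u_i=\lambda Z_{e_i}/\tau$. By \eqref{eq:index}, $\Phi$ is $\lambda$ times the amount spent. Consequently
\[
\Pr\big(K\le3\tau\text{ and the simulation spends more than }3\alpha+1\big)\le\ee^{3\alpha\lambda-(3\alpha+1)\lambda}=\ee^{-\lambda}.
\]
The policy runs the simulation and aborts as soon as it has spent more than $3\alpha+1$. It spends at most $3\alpha+2$, and the last display together with \eqref{eq:Ktail} bounds its failure probability. \qed

\subsection{Proof of Theorem~\ref{thm:basis}}

We may assume $\eta<f(\emptyset)$. Start with $H=\emptyset$, $\Lambda=\eta$ and $\ell=\ln(f(\emptyset)/\eta)$. While $\ell>1$, perform the following round.
\begin{enumerate}
\item Run Lemma~\ref{lem:frugal} from $H$, with $\tau=\Lambda\ee^{\ell/2}$ and $\lambda=\ell/4$, reaching $H'$.
\item If $f(H')>3\alpha\tau$, multiply $\Lambda$ by $\ee^{\ell/8}$.
\item Set $H\gets H'$ and $\ell\gets7\ell/8$.
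\end{enumerate}
There are $O(\log\log(f(\emptyset)/\eta))$ rounds, each of cost $O(\alpha B)$. The inequality $f(H)\le3\alpha\Lambda\ee^\ell$ holds at the start, and both outcomes of step~2 preserve it.

Let $\pi$ be optimal, and let $V(H)=\E[f(H^\pi)\mid H]$. By Lemma~\ref{lem:frugal} and Markov's inequality, the value $\Lambda'$ after a round satisfies
\[
\E[\Lambda'\mid H]\le\Lambda+\Lambda\ee^{\ell/8}\Big(2\ee^{-\ell/4}+\ee^{\ell/4}\frac{V(H)}{\Lambda\ee^{\ell/2}}\Big)=\Lambda+\ee^{-\ell/8}\big(2\Lambda+V(H)\big).
\]
The values of $\ell$ are deterministic, so each round multiplies $\E\Lambda+\OPT$ by at most $1+2\ee^{-\ell/8}$. Read in reverse order, these values are at least $1,\,8/7,\,(8/7)^2,\dots$. The product of all the factors is therefore bounded by an absolute constant. At the end $\ell\le1$, so $\E f(H)=O(\alpha)(\OPT+\eta)$.

For \textsc{MinBasis} with weights in $[1,m]$, take $\alpha=1$ and $\eta=k\le\OPT$. Then $f(\emptyset)/\eta=m$, and we obtain an $(O(1),O(\log\log m))$-approximation. The objective $f=\int_0^mh_t\,dt$ is supermodular, where $h_t$ is defined as in \S\ref{sec:examples} for real $t$. Lemma~\ref{lem:clean} then gives the factor $1+\eps$ with $O(\log(1/\eps))$ further passes. \qed

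\appendix

\section{An Example for the Greedy Policy}\label{app:example}

\begin{example}
There is one target, the loss is $1$ until it is covered, and $B=1$. One element has cost $1$ and surely covers the target, so $\OPT=0$. There are also $M$ elements of cost $1/4$, each covering the target with probability $1/2$. These have twice the expected gain per unit cost, so the usual greedy policy probes them first. With any budget $\beta<M/4$, its expected loss is positive. In contrast, the sure element has level $L$, and once $M$ is large \textsc{Cautious} probes it first.
\end{example}

\section{Numerical Precision}\label{app:precision}

All values of $\lambda$ that we use are polynomial in the input size, so the exponentials and logarithms can be evaluated to polynomially many bits. This accuracy suffices, for the following reasons.

In \S\ref{sec:threshold}, the test has a gap of $\lambda c_e/128$, and $\gamma$ may be rounded up.

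In \S\ref{sec:psys}, we may replace each $\ln w_v$ and $\ln\eta$ by a nearby integer, which changes $\ft$ and $\eta$ by constant factors. Then $\theta$ and $\lambda$ are rationals of polynomial length. It is enough to maximize scores to within an additive $1/n$. This adds at most $1$ to the bound in Lemma~\ref{lem:pass}, and it replaces the constant $4$ in the bound of Lemma~\ref{lem:weak} by $\ee^4$. The base of the factor $5^R$ changes accordingly.

In \S\ref{sec:basis}, binary search finds a rational $\sigma_e$ that satisfies \eqref{eq:index} exactly for some cost in $[c_e,2c_e]$. The analysis then applies with these costs and budget $2B$. Rounding $\tau$, $\Lambda$ and $\ell$ to polynomially many bits affects only the constants.

\end{document}
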